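\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Top}{Top}
\newcommand{\jmax}{\overline{\jmath}}
\newcommand{\jmin}{\underline{j}}
\newcommand{\CC}{\mathcal{C}}

\title{A sharp condition on the Jones polynomial of every positive link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the maximum degree of the Jones polynomial of every non-split positive link in terms of its minimum degree, its second coefficient, and the leading coefficient of the Conway polynomial. Buchanan proved such bounds when the second coefficient has absolute value at most $2$. For each value of the second coefficient, our bound is attained by a prime alternating knot, and it lifts to Khovanov homology. It comes from an exact result: the skein tree depth of a positive link is half the total degree of its HOMFLY polynomial, and this degree is reached in the highest power of $z$. The last statement holds for all homogeneous links.
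\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Buchanan \cite{B1} proved that the Jones polynomial $V$ of a fibered positive knot satisfies $\max\deg V\leq 4\min\deg V$, and used this to decide the last open cases of positivity among knots with at most $12$ crossings. How much of this inequality survives when the knot is not fibered?

Let $L$ be a non-split positive link with $n$ components. Let $p$ be the absolute value of the second coefficient of $V$, and let $h$ be the leading coefficient of the Conway polynomial. By Stoimenow \cite{St}, $L$ is fibered exactly when $p=0$. The best previous bounds are those of \cite{B1,B2,B3}:
\begin{equation}\label{old}
\max\deg V\leq 4\min\deg V+\frac{n-1}{2}+
\begin{cases}
0&\text{if }p=0,\\
2h-2&\text{if }p=1,\\
h&\text{if }p=2.
\end{cases}
\end{equation}
They were lifted to Khovanov homology in \cite{B4}. Their proofs estimate the number of $B$-circles in a positive diagram, separately for each of the three values of $p$. We would like one inequality that covers every $p$, and an explanation of what its right-hand side measures.

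\subsection{Main Results}

Our first result removes the restriction on $p$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{If $L$ is a non-split positive link with $p\geq1$, then
$$\max\deg V\leq 4\min\deg V+\frac{n-1}{2}+2\left\lceil\frac{h-1}{p}\right\rceil .$$}

This agrees with \eqref{old} for $p=1$, and improves it for $p=2$ and odd $h$. For every $p\geq1$ and every $h>p$ congruent to $0$ or $1$ modulo $p$, a prime alternating knot attains equality (Proposition \ref{sharp}). So the bound is optimal for all $h$ when $p\leq2$, and the slope $2/p$ is optimal for all $p$. For the other residues of $h$ we do not determine the best constant. The corresponding bound for Khovanov homology is proved at the same time.

Behind this inequality is an equality. Write $P(v,z)$ for the HOMFLY polynomial, $\deg P$ for its total degree, and $2d$ for the $v$-span of the coefficient of the highest power of $z$. Write $\td$ for the least depth of a skein tree.

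\medskip
\noindent\textbf{Corollary \ref{positive}.} \textit{If $L$ is a non-split positive link, then
$$\td(L)=\tfrac12\deg P=2\min\deg V+d,\qquad \max\deg V\leq 4\min\deg V+\frac{n-1}{2}+2d.$$}

In particular a fibered positive knot has $\deg P=4\min\deg V$. This implies the main theorem of \cite{B1} and is strictly stronger (Remark \ref{stronger}). Positivity can also be weakened to homogeneity, which includes the alternating links.

\medskip
\noindent\textbf{Theorem \ref{homog}} (in part)\textbf{.} \textit{Let $L$ be a non-split homogeneous link. Let $\beta=\max\deg_zP$, and let $e$ and $E$ be the lowest and highest powers of $v$ in the coefficient of $z^\beta$. Then every monomial $v^iz^j$ of $P$ satisfies
$$e-(\beta-j)\leq i\leq E+(\beta-j).$$}

\begin{remark}
The depth of positive braid closures was found by Kaplan, Krcatovich and O'Brien \cite{KKO}, and Corollary \ref{positive} extends their formula to positive links. Other estimates for the depth are due to Jab\l onowski \cite{J1,J2}. Our new ingredient is Theorem \ref{key}, which builds a short skein tree from disjoint directed cuts of the Seifert graph. Its proof refines the classical descending algorithm, as used for example by Cromwell \cite{Cr}. To count the cuts we rely on the description of the top coefficient of $P$ by K\'alm\'an, Murakami and Postnikov \cite{KM,KP}, and on the degree formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT}. To pass from $d$ to $p$ and $h$ we use an inequality of Stanley \cite{Sta}.
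\end{remark}

\section{Bound on the maximum degree for all positive links}

All links are oriented, and diagrams lie on $S^2$. To \emph{smooth} a crossing means to smooth it as in Seifert's algorithm, unless we say otherwise. We use the following notation:
\begin{itemize}
\item $c$, $c_+$, $c_-$ count all, the positive, and the negative crossings of a diagram;
\item $s$ counts its Seifert circles and $n$ its link components;
\item $P(v,z)$ is the HOMFLY polynomial, with $v^{-1}P_+-vP_-=zP_0$ and $P(\text{unknot})=1$;
\item $\deg P$ is the largest $i+j$ such that $v^iz^j$ occurs in $P$;
\item $\beta=\max\deg_zP$, and $\Top(v)$ is the coefficient of $z^\beta$;
\item $e$ and $E$ are the lowest and highest degrees of $\Top$, and $d=(E-e)/2$;
\item $V(t)=P(t,t^{1/2}-t^{-1/2})$ is the Jones polynomial, and $p$ is the absolute value of its coefficient in degree $\min\deg V+1$;
\item $h$ is the leading coefficient of the Conway polynomial $P(1,z)$;
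\item $\jmin$ and $\jmax$ are the lowest and highest quantum degrees in which the unreduced integral Khovanov homology is non-zero.
\end{itemize}

\subsection{Skein trees bound the degree}

\begin{definition}
A \textbf{skein tree} for $L$ is a finite rooted binary tree of links, with root $L$ and with trivial links as leaves. The children of an internal vertex are obtained by switching and by smoothing one crossing in some diagram of that vertex. The vertex is \textbf{positive} or \textbf{negative} according to the sign of this crossing.

The tree has \textbf{type} $(a_+,a_-)$ if each path from the root to a leaf contains at most $a_+$ positive and at most $a_-$ negative vertices. Its \textbf{depth} is the largest number of internal vertices on such a path. The least depth of a skein tree for $L$ is $\td(L)$.
\end{definition}

\begin{lemma}\label{tree}
Suppose that $L$ has a skein tree of type $(a_+,a_-)$. Then:
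\begin{enumerate}
\item every monomial $v^iz^j$ of $P$ satisfies $i+j\leq2a_+$ and $j-i\leq 2a_-$;
\item $\max\deg V\leq \deg P+\frac{n-1}{2}\leq 2a_++\frac{n-1}{2}$;
\item $\jmax\leq4a_++n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A trivial link has $P=((v^{-1}-v)/z)^{n-1}$, whose monomials satisfy $i+j\leq0$ and $j-i\leq0$. At an internal vertex we use
$$P_+=v^2P_-+vzP_0\qquad\text{or}\qquad P_-=v^{-2}P_+-v^{-1}zP_0.$$
The factors in the first formula raise $i+j$ by $2$ and do not raise $j-i$. Those in the second raise $j-i$ by $2$ and do not raise $i+j$. Induct from the leaves.

(2) Every monomial of $P$ has $j\geq1-n$. After substitution, $v^iz^j$ is a Laurent series in $t^{-1/2}$ whose highest exponent is $i+j/2=(i+j)-j/2\leq\deg P+(n-1)/2$.

(3) Let $J(D)$ be the highest quantum degree in the homology of the unnormalized Khovanov complex of $D$, so that $\jmax=J(D)+c_+-2c_-$; see \cite{BN}. Let $D_A$ and $D_B$ be the $A$- and $B$-smoothings of one crossing. By the long exact sequence for that crossing, each of the numbers $J(D)$, $J(D_A)$, $J(D_B)+1$ is at most the maximum of the other two.

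For a skein triple, let $D_\infty$ be the unoriented smoothing. The preceding statement applies to both
$$\big(J(D_+),\,J(D_0),\,J(D_\infty)+1\big)\quad\text{and}\quad\big(J(D_-),\,J(D_\infty),\,J(D_0)+1\big).$$
Eliminating $J(D_\infty)$ gives
$$J(D_+)\leq\max\{J(D_-)+1,\,J(D_0)+2\},\qquad J(D_-)\leq\max\{J(D_+)-1,\,J(D_0)+1\}.$$
After normalizing, these become
$$\jmax(L_+)\leq\max\{\jmax(L_-)+4,\ \jmax(L_0)+3\},\qquad \jmax(L_-)\leq\max\{\jmax(L_+)-4,\ \jmax(L_0)-1\}.$$
Smoothing adds at most one component. Hence $\jmax-n$ exceeds its larger value on the two children by at most $4$ at a positive vertex, and does not exceed it at a negative vertex. It is $0$ at the leaves.
\end{proof}

\subsection{Directed cuts}

Draw a crossing with both strands pointing upward. Smoothing it leaves a left Seifert circle and a right Seifert circle. The crossing is positive exactly when the strand that runs from left to right is the overstrand.

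\begin{definition}
The \textbf{Seifert graph} $G$ of a diagram has a vertex for each Seifert circle, and an edge for each crossing, directed from the left circle to the right circle. The \textbf{reduced Seifert graph} keeps one edge from each class of parallel edges. The diagram is \textbf{homogeneous} if, within each block of $G$, all crossings have the same sign. A link is homogeneous if it has such a diagram.
\end{definition}

The graph $G$ is bipartite. Positive diagrams and alternating diagrams are homogeneous \cite{Cr}.

\begin{definition}
A non-empty set $C$ of edges in a directed graph is a \textbf{directed cut} if there is a set $X$ of vertices such that $C$ consists of the edges leaving $X$, and no edge enters $X$. A directed cut of a diagram is a directed cut of its Seifert graph, regarded as a set of crossings.
\end{definition}

\begin{theorem}\label{key}
Let $D$ be any diagram of a link $L$. Suppose that $D$ has $\nu_++\nu_-$ pairwise disjoint directed cuts, of which $\nu_+$ consist of positive crossings and $\nu_-$ consist of negative crossings. Then $L$ has a skein tree of type $(c_+-\nu_+,\ c_--\nu_-)$.
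\end{theorem}

Everything else rests on this theorem, whose proof occupies Section \ref{proofsection}.

To see how it is used, take a positive diagram whose reduced Seifert graph is a tree, as in \cite{B1}. Each of the $s-1$ edges of the tree gives a directed cut. So there is a skein tree of depth at most $c-s+1=2\min\deg V$, and Lemma \ref{tree} gives the first line of \eqref{old}. For other diagrams we need to know how many disjoint cuts are available.

\subsection{Homogeneous links}

Let $H$ be a connected bipartite graph with $m\geq2$ vertices. Its \emph{root polytope} $Q_H$ is the convex hull of the vectors $\mathbf 1_u+\mathbf 1_w$, where $uw$ runs over the edges. It has dimension $m-2$. The \emph{interior polynomial} $I_H$ is the $h^*$-polynomial of $Q_H$, defined by
$$\sum_{k\geq0}\#(kQ_H\cap\mathbb Z^m)\,x^k=\frac{I_H(x)}{(1-x)^{m-1}}.$$
It has non-negative integer coefficients and constant term $1$. A \emph{standard orientation} of $H$ directs all edges from one color class to the other.

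We quote two results. The first combines the theorems of \cite{KM,KP} on special alternating diagrams with the product formula of Murasugi and Przytycki \cite{MP}; see also \cite[Theorem 1.1]{Ka}.

\begin{theorem}\label{top}
Let $D$ be a connected homogeneous diagram. Let the blocks $G_k$ of its Seifert graph $G$ have $c_k$ edges, $s_k$ vertices and sign $\varepsilon_k=\pm1$, and put $b_k=c_k-s_k+1$. Then $\beta=c-s+1=\sum_k b_k$ and
$$\Top(v)=\prod_k(\varepsilon_kv^{\varepsilon_k})^{b_k}\,I_{G_k}(v^{2\varepsilon_k}).$$
If $D$ is positive and has a crossing, then $\Top(v)=v^\beta I_G(v^2)$.
\end{theorem}

\begin{theorem}[\cite{KT,LY}]\label{degree}
Let $H$ be a connected bipartite graph with $m\geq 2$ vertices and a standard orientation. Let $\nu$ be the largest number of pairwise disjoint directed cuts of $H$. Then $\deg I_H=m-1-\nu$.
\end{theorem}

K\'alm\'an and T\'othm\'er\'esz \cite{KT} prove this with $\nu$ defined as the least size of a set of edges meeting every directed cut. The two definitions of $\nu$ agree by the Lucchesi--Younger theorem \cite{LY}.

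\begin{lemma}\label{count}
A connected homogeneous diagram has a family of cuts as in Theorem \ref{key} with
$$c_+-\nu_+=\frac{\beta+E}{2},\qquad c_--\nu_-=\frac{\beta-e}{2}.$$
\end{lemma}

\begin{proof}
Let $S$ be a Seifert circle. The edges leaving $S$ lie on one side of $S$ in the sphere, and the edges entering $S$ lie on the other. So no cycle of $G$ contains one edge of each kind. It follows that in a block $G_k$ every vertex is a source or a sink, that is, $G_k$ has a standard orientation.

A directed cut of $G_k$ is also a directed cut of $G$. Indeed, each vertex outside $G_k$ is attached to $G_k$ through a unique vertex of $G_k$, and we put it on the same side as that vertex.

Put $d_k=\deg I_{G_k}$. Theorem \ref{degree} gives $\nu_k=s_k-1-d_k$ disjoint directed cuts in $G_k$, so that $c_k-\nu_k=b_k+d_k$. Take all these cuts together. By Theorem \ref{top},
$$E=\sum_{\varepsilon_k=1}(b_k+2d_k)-\sum_{\varepsilon_k=-1}b_k,\qquad e=\sum_{\varepsilon_k=1}b_k-\sum_{\varepsilon_k=-1}(b_k+2d_k).$$
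Hence $(\beta+E)/2$ is the sum of $b_k+d_k$ over the positive blocks, and $(\beta-e)/2$ is the same sum over the negative blocks.
\end{proof}

\begin{theorem}\label{homog}
A non-split homogeneous link has a skein tree of type $\big(\frac{\beta+E}{2},\frac{\beta-e}{2}\big)$, and neither entry can be lowered. Every monomial $v^iz^j$ of $P$ satisfies
$$e-(\beta-j)\leq i\leq E+(\beta-j).$$
In particular $\deg P=\beta+E$. Moreover,
$$\max\deg V\leq\beta+E+\frac{n-1}{2},\qquad \jmax\leq2(\beta+E)+n.$$
\end{theorem}

\begin{proof}
The tree is provided by Lemma \ref{count} and Theorem \ref{key}, and the inequalities follow from Lemma \ref{tree}. The monomials $v^Ez^\beta$ and $v^ez^\beta$ occur in $P$. This gives $\deg P=\beta+E$, and by Lemma \ref{tree}(1) it shows that both entries are least possible.
\end{proof}

\subsection{Positive links}

We recall the known facts about the lower end of $V$.

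\begin{theorem}[\cite{St,Kh}]\label{lower}
Let $D$ be a connected positive diagram. Then $\min\deg V=(c-s+1)/2$ and $\jmin=c-s$. If the reduced Seifert graph has $r$ edges, then $p=r-s+1$. The link is fibered if and only if $p=0$.
\end{theorem}

\begin{corollary}\label{positive}
If $L$ is a non-split positive link, then
$$\td(L)=\tfrac12\deg P=2\min\deg V+d,$$
and
$$\max\deg V\leq 4\min\deg V+\frac{n-1}{2}+2d,\qquad \jmax\leq4\jmin+n+4+4d.$$
\end{corollary}

\begin{proof}
By Theorems \ref{top} and \ref{lower}, $e=\beta=2\min\deg V=\jmin+1$ and $E=\beta+2d$. So Theorem \ref{homog} gives the two inequalities, the equality $\deg P=2(\beta+d)$, and a skein tree of type $(\beta+d,0)$. That tree has depth at most $\beta+d$. Conversely, a tree of depth $a$ has type $(a,a)$, so $\deg P\leq2a$ by Lemma \ref{tree}.
\end{proof}

It remains to bound $d$ in terms of $p$ and $h$. A lattice polytope $Q$ has the \emph{integer decomposition property} if, for every $k\geq1$, each lattice point of $kQ$ is a sum of $k$ lattice points of $Q$. We need the following special case of \cite[Proposition 3.4]{Sta}, which is also recorded in \cite[Theorem 1.2]{HKN}.

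\begin{theorem}[Stanley]\label{stanley}
Suppose that a lattice polytope has the integer decomposition property and $h^*$-polynomial $\sum_{k=0}^d a_kx^k$, with $a_d\neq0$. Then $a_k\geq a_1$ for $1\leq k<d$.
\end{theorem}

\begin{lemma}\label{dbound}
Let $L$ be a non-split positive link. If $p=0$, then $d=0$. If $p\geq1$, then $d\leq\lceil(h-1)/p\rceil$.
\end{lemma}

\begin{proof}
Let $G$ be the Seifert graph of a positive diagram, which we may assume has a crossing. By Theorem \ref{top}, $I_G=\sum_{k=0}^da_kx^k$ has degree $d$, and $h=I_G(1)$. The incidence matrix of a bipartite graph is totally unimodular, so $Q_G$ has the integer decomposition property. The lattice points of $Q_G$ are its $r$ vertices, one for each edge of the reduced Seifert graph. Therefore $a_1=r-(s-1)=p$.

If $p=0$, the reduced Seifert graph is a tree. Then $Q_G$ is a unimodular simplex and $I_G=1$. If $p\geq1$, then $d\geq1$, and Theorem \ref{stanley} gives
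$$h=a_0+(a_1+\dots+a_{d-1})+a_d\geq 1+(d-1)p+1.$$
Thus $d-1<(h-1)/p$, which is the claim.
\end{proof}

Corollary \ref{positive} and Lemma \ref{dbound} now give the bound announced in the introduction.

\begin{theorem}\label{main}
If $L$ is a non-split positive link with $p\geq1$, then
$$\max\deg V\leq 4\min\deg V+\frac{n-1}{2}+2\left\lceil\frac{h-1}{p}\right\rceil,\qquad
\jmax\leq4\jmin+n+4+4\left\lceil\frac{h-1}{p}\right\rceil.$$
If $p=0$, both inequalities hold with the last term omitted.
\end{theorem}

\subsection{Sharpness and examples}

The trefoil attains equality when $p=0$. For $p\geq1$ we always have $h=I_G(1)\geq p+1$.

\begin{proposition}\label{sharp}
Let $p\geq1$ and $h>p$, with $h\equiv0$ or $1\pmod p$. There is a prime, alternating, positive knot with these values of $p$ and $h$ for which the bound on $\max\deg V$ in Theorem \ref{main} is an equality.
\end{proposition}

\begin{proof}
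A $2$-connected plane bipartite graph is the Seifert graph, and also a checkerboard graph, of a positive alternating diagram. This diagram is reduced and prime. So its link is prime \cite{Me}, and $V$ has span $c$ \cite{Kau}. Since $\min\deg V=\beta/2$, the \emph{excess} is
$$\xi:=\max\deg V-4\min\deg V-\frac{n-1}{2}=c-\frac{3\beta}{2}-\frac{n-1}{2}.$$

We compute $h$ with the Conway skein relation at a crossing on a path whose interior vertices have degree $2$. Smoothing the crossing deletes the path, after Reidemeister I moves. Switching it shortens the path by two edges, after a Reidemeister II move.

\emph{The case $h=kp+1$ with $k\geq1$.} Let $\Theta_{p,k}$ consist of two vertices joined by $p$ paths of length $2$ and one path of length $2k$. It is a simple graph of cycle rank $p$. Its link is a pretzel link with $p+1$ even columns. So $c=2p+2k$, $\beta=p$ and $n=p+1$, which gives $\xi=2k$. The skein relation gives
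$$h(\Theta_{p,k})=h(\Theta_{p,k-1})+h(K_{2,p}),$$
where $\Theta_{p,0}$ stands for a connected sum of $p$ Hopf links and has $h=1$. Since $K_{2,p+1}=\Theta_{p,1}$ and $h(K_{2,1})=1$, we get $h(K_{2,p})=p$ and then $h(\Theta_{p,k})=kp+1$.

\emph{The case $h=kp$ with $p,k\geq2$.} Let $\Theta'_{p,k}$ be $K_{2,p}$ together with a path of length $2k-1$ joining two adjacent vertices. This is again a simple graph of cycle rank $p$. The graph $\Theta'_{p,1}$ is $K_{2,p}$ with one edge doubled, so it has $h=p$. The skein relation then gives $h(\Theta'_{p,k})=kp$.

The link of $K_{2,p}$ has $p$ components, and each crossing involves two of them. So doubling an edge leaves $p-1$ components, and lengthening the path by two does not change this number. Thus $c=2p+2k-1$, $\beta=p$ and $n=p-1$, and again $\xi=2k$.

In both cases $\xi=2k=2\lceil(h-1)/p\rceil$. If $n>1$, double an edge whose crossing involves two different components. This raises $c$ and $\beta$ by $1$ and lowers $n$ by $1$, so it preserves $\xi$. It preserves $2$-connectedness and the reduced Seifert graph, and hence $p$ and $h$. Repeat until $n=1$.
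\end{proof}

These knots also attain the bound on $\jmax$, because $\jmax\geq2\max\deg V+1$. Taking connected sums with positive trefoils and Hopf links raises the genus and the number of components at will, without changing $p$, $h$ or $\xi$.

\begin{remark}\label{stronger}
For fibered knots, the condition $\deg P=4\min\deg V$ of Corollary \ref{positive} is strictly stronger than the condition $\max\deg V\leq4\min\deg V$ of \cite{B1}. Let $K$ be the mirror of $12n_{148}$ considered in \cite{B1}. It is fibered, with $V=t^3+t^6-\dots-t^{13}$, so $\deg P(K)\geq13$ by Lemma \ref{tree}(2). The torus knot $T(2,5)$ has $V=t^2+t^4-t^5+t^6-t^7$ and $\deg P=8$.

The connected sum $K\#T(2,5)$ therefore has $p=0$, $\min\deg V=5$ and $\max\deg V=20$, and it passes the test of \cite{B1}. It fails ours, since $\deg P\geq21$.
\end{remark}

\begin{remark}
Homogeneity cannot be dropped from Theorem \ref{homog}. One chirality of the knot $10_{145}$ has \cite{KI}
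$$P=(2v^4-v^6+v^8-v^{10})+(4v^4+v^8)z^2+v^4z^4,$$
so that $\deg P=10$ while $\beta+E=8$.
\end{remark}

\section{Proof of Theorem \ref{key}}\label{proofsection}

The idea is to walk along the link, making the path behind us pass over everything, and to erase each loop as soon as it closes. The tree branches only at undercrossings. We will see that every cut saves one branching: it contains a crossing that we either reach along the overstrand or can switch without changing the link. Diagrams in this section may be disconnected.

We first describe cuts without reference to Seifert circles. An \emph{arc} is a piece of the diagram between consecutive crossings, or a component without crossings. A non-empty set $C$ of crossings is a directed cut if and only if the arcs can be labeled $0$ and $1$ so that:
\begin{itemize}
\item at each crossing in $C$, the two left arcs have label $0$ and the two right arcs have label $1$;
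\item at every other crossing, all four arcs have the same label.
\end{itemize}
Indeed, such a labeling is constant on each Seifert circle, and $X$ is the set of circles labeled $0$. At a positive crossing of $C$, the overstrand goes from label $0$ to label $1$ and the understrand goes from $1$ to $0$. At a negative crossing of $C$ the opposite holds.

\begin{lemma}\label{cuts}
Let $C$ be a directed cut of $D$, and let $x$ be a crossing.
\begin{enumerate}
\item After switching $x$, the set $C$ is still a directed cut. After smoothing $x$, the set $C\setminus\{x\}$ is a directed cut, provided it is non-empty.
\item A component $K$ of $D$ passes through crossings of $C$ an even number of times. If this number is zero, then $C$ is a directed cut of the diagram obtained by deleting $K$.
\item If $C=\{x\}$, then switching $x$ does not change the link.
\end{enumerate}
\end{lemma}

\begin{proof}
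For (1), keep the labeling; a smoothing joins left arcs to left arcs and right arcs to right arcs.

For (2), the label changes along the closed curve $K$ exactly when $K$ passes through a crossing of $C$. If it never does, then deleting $K$ only merges arcs that have equal labels.

For (3), after smoothing $x$ no curve labeled $0$ meets a curve labeled $1$. So the two sides of $x$ lie in different connected pieces of the smoothed diagram, which means that $x$ is nugatory.
\end{proof}

\begin{definition}
A \textbf{marked diagram} is a triple $(D,\alpha,\CC)$ of the following kind.

First, $\alpha$ is a directed path along a component of $D$, from a \textbf{tail} to a \textbf{head}. These are distinct points and are not crossings. The path never passes under a crossing, and so it meets no crossing twice. A crossing that is not on $\alpha$ is \textbf{free}.

Second, $\CC$ is a family of pairwise disjoint directed cuts of $D$. Each $C\in\CC$ carries a sign $\varepsilon(C)$, and satisfies:
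\begin{enumerate}
\item[(M1)] $C$ contains a free crossing, and all its free crossings have sign $\varepsilon(C)$;
\item[(M2)] $C$ contains at most one crossing on $\alpha$, and such a crossing has sign $-\varepsilon(C)$.
\end{enumerate}
For each sign $\varepsilon$, put
$$f_\varepsilon=\#\{\text{free crossings of sign }\varepsilon\}-\#\{C\in\CC:\varepsilon(C)=\varepsilon\}.$$
\end{definition}

By (M1) and disjointness, $f_+$ and $f_-$ are non-negative.

\begin{lemma}\label{fresh}
Let $(D,\alpha,\CC)$ be a marked diagram. Suppose that the first crossing beyond the head of $\alpha$ is a free crossing $x\in C\in\CC$, and that it is reached along the understrand. Then every crossing of $C$ is free.
\end{lemma}

\begin{proof}
Take $\varepsilon(C)=+$; for the other sign, exchange the labels $0$ and $1$ in what follows. Suppose that $\alpha$ meets $C$. By (M2) it does so exactly once, passing over a negative crossing, and there it goes from label $1$ to label $0$. So its head has label $0$. But $x$ is a positive crossing of $C$, so its understrand arrives with label $1$. This is a contradiction.
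\end{proof}

\begin{proposition}\label{induction}
The link represented by a marked diagram has a skein tree of type $(f_+,f_-)$.
\end{proposition}

\begin{proof}
We induct on the number of free crossings and, when that number is fixed, on $c(D)+n(D)$. If $D$ has no crossings, a tree with a single vertex will do. Otherwise, move forward from the head of $\alpha$ until we first reach either the tail of $\alpha$ or a crossing.

\smallskip
\noindent\textbf{Case 1: we reach the tail.} The component $K$ containing $\alpha$ has no self-crossings and lies over the rest of the diagram, so it is a split unknot. All its crossings are on $\alpha$. By (M2) it passes through each $C\in\CC$ at most once, and hence not at all, by Lemma \ref{cuts}(2).

Delete $K$, keep $\CC$, and let the new path be any short path without crossings. The result is a marked diagram with the same free crossings, the same $f_\pm$, and smaller $c+n$. Take a skein tree for it, and add a split unknot to every vertex.

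\smallskip
\noindent\textbf{Case 2: we reach a crossing $x$ on $\alpha$.} We have closed a simple loop that starts and ends at $x$ and passes over every other crossing it meets. Smoothing $x$ turns this loop into a component $K$. Let $D'$ be obtained by smoothing $x$ and deleting $K$. Then $D'$ represents the same link as $D$, because the loop can be shrunk to a small curl at $x$ and then removed.

Let $\alpha'$ be the part of $\alpha$ from its tail to a point just before $x$. For $C\in\CC$, the set $C\setminus\{x\}$ is non-empty by (M1), so it is a directed cut of the smoothed diagram. All crossings of $K$ were on $\alpha$. As in Case 1, $K$ therefore misses $C\setminus\{x\}$, and this set is a directed cut of $D'$.

With these cuts, carrying their old signs, $(D',\alpha')$ is a marked diagram. The crossings that disappeared were exactly those on $\alpha$ and not on $\alpha'$. So the free crossings and the numbers $f_\pm$ are unchanged, while $c+n$ has decreased. The induction hypothesis gives the required tree.

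\smallskip
\noindent\textbf{Case 3: we reach a free crossing $x$.} Let $\varepsilon$ be its sign. At most one member $C$ of $\CC$ contains $x$, and if there is one then $\varepsilon(C)=\varepsilon$. Each step below removes $x$, and only $x$, from the set of free crossings. The other members of $\CC$ remain directed cuts by Lemma \ref{cuts}(1), and they still satisfy (M1) and (M2). The number $f_{-\varepsilon}$ does not change.

\smallskip
\emph{(a) We arrive along the overstrand.} Extend $\alpha$ through $x$, and remove $C$ from $\CC$ if $C$ exists. The link is the same and $f_\varepsilon$ has not increased, so the induction hypothesis applies.

\smallskip
\emph{(b) We arrive along the understrand, and $C=\{x\}$.} Switch $x$, which does not change the link by Lemma \ref{cuts}(3). Extend $\alpha$ through $x$, and remove $C$ from $\CC$. Then $f_\varepsilon$ is unchanged, and the induction hypothesis applies.

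\smallskip
\emph{(c) We arrive along the understrand, and either $C$ does not exist or $|C|\geq2$.} Here we branch at $x$, creating a vertex of sign $\varepsilon$. If $C$ exists, then all its crossings are free by Lemma \ref{fresh}. In particular it has a free crossing other than $x$.

In the diagram with $x$ switched, extend $\alpha$ through $x$ and keep $\CC$. If $C$ exists, then $x$ is now its only crossing on $\alpha$ and has sign $-\varepsilon$, so (M1) and (M2) hold. In the diagram with $x$ smoothed, keep $\alpha$, and replace $C$ by $C\setminus\{x\}$ if $C$ exists. Again (M1) and (M2) hold.

Both children are thus marked diagrams with one fewer free crossing and with the same number of cuts of each sign. In both, $f_\varepsilon$ has dropped by $1$. Attaching the two trees given by the induction hypothesis to the new vertex produces a skein tree of type $(f_+,f_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
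Let $\alpha$ be a short path in $D$ that meets no crossing. Let $\CC$ be the given family of cuts, each carrying the sign of its crossings. Every crossing is free, so $(D,\alpha,\CC)$ is a marked diagram with $f_\pm=c_\pm-\nu_\pm$. Apply Proposition \ref{induction}.
\end{proof}

\end{document}
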